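\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\DeclareMathOperator{\Hall}{Hall}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\prn}{\mathrel{\mathrm{prn}}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\e}{\varepsilon}

\title{A direct proof of the pronormality\\ of Hall subgroups in $C_\pi$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a set of primes. Vdovin and Revin proved that if the $\pi$-Hall subgroups of a finite group form one conjugacy class, then they are pronormal. We give a proof that needs neither the classification of Hall subgroups of even order in simple groups nor the theorems previously derived from it. For $2\in\pi$ it is a single induction, whose hypothesis asks only that a Hall subgroup of a normal subgroup have a normalizer of odd index.
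\end{abstract}

\section*{Introduction}

All groups below are finite. A statement marked mod CFSG depends on the classification of finite simple groups.

Let $\pi$ be a set of primes and $\pi'$ the set of the remaining primes. A \emph{$\pi$-Hall subgroup} of $G$ is a $\pi$-subgroup whose index is a $\pi'$-number, and $\Hall_\pi(G)$ is the set of such subgroups. Following \cite{Hall}, we write $G\in E_\pi$ if this set is nonempty, and $G\in C_\pi$ if it is a single conjugacy class. A subgroup $H$ is \emph{pronormal} in $G$ if each conjugate $H^g$ is already conjugate to $H$ in $\langle H,H^g\rangle$.

Our subject is the following theorem of Vdovin and Revin \cite[Theorem~2]{VR}, which settled Problem 17.44(a) of the Kourovka Notebook.

\begin{Theo}[mod CFSG]\label{main}
Let $\pi$ be any set of primes, $G\in C_\pi$, and $H\in\Hall_\pi(G)$. Then

$(1)$ $H$ is pronormal in $G$;

$(2)$ $M\in C_\pi$ whenever $H\le M\le G$.
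\end{Theo}

The deduction in \cite{VR} is short, but it starts from three deep results. Hall subgroups of simple groups are pronormal \cite{VRsimple}; quotients of $C_\pi$-groups lie in $C_\pi$; and, in the notation of the theorem, $HA\in C_\pi$ for all $A\trianglelefteq G$ (the last two are in \cite{VRconj}). All three rest on the classification of Hall subgroups of simple groups, which occupies a series of papers and was completed in \cite{RVnumber}. Later Revin and Vdovin simplified the proof of the third result by a Frattini argument for Hall subgroups \cite{RVFrattini}. They also strengthened Theorem~\ref{main}: every normal subgroup of an $E_\pi$-group $G$ has a $\pi$-Hall subgroup pronormal in $G$ \cite{RVexist}. This route still depends on \cite{VRsimple} and \cite{RVnumber}.

We use none of these results. For $2\notin\pi$, Theorem~\ref{main} is an immediate and known consequence of Gross's conjugacy theorem of 1987, so the problem lies in the case $2\in\pi$. There we replace $C_\pi$ by a weaker condition that is better suited to induction.

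\begin{Theo}[mod CFSG]\label{odd}
Let $2\in\pi$ and $A\trianglelefteq G$. Suppose that $|G:N_G(U)|$ is odd for some $U\in\Hall_\pi(A)$. Then some $\pi$-Hall subgroup of $A$ is pronormal in $G$.
\end{Theo}

The hypothesis says that $U$ is normalized by a Sylow $2$-subgroup of $G$. It passes to quotients trivially, and to the normalizer of a simple factor of $A$ by Sylow's theorem. It holds for $U=H\cap A$ if $H\in\Hall_\pi(G)$, so we also recover the theorem of \cite{RVexist}. The hypothesis cannot be omitted.

\begin{Ex}[{\cite[Remark 1]{RVFrattini}}]
Let $\pi=\{2,3\}$, $A=\SL_3(2)$, and $G=\Aut(A)$. An outer automorphism swaps the two classes of $\pi$-Hall subgroups of $A$. Hence none of these subgroups is pronormal in $G$.
\end{Ex}

When $A$ is simple, the induction does not require us to identify $U$. It is enough to place $U$ in a suitable proper subgroup. We write $O^2(X)$ for the subgroup generated by the elements of odd order of $X$. For a subgroup $M$ of a nonabelian simple group $S$, let $c(M)$ be the number of $S$-classes formed by the $\Aut(S)$-conjugates of $M$.

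\begin{Theo}[mod CFSG]\label{simple}
Let $U$ be a proper Hall subgroup of even order in a nonabelian simple group $S$, and let $\Gamma=O^2(\Aut(S))$. Then one of the following holds:

{\rm (a)} there are a Sylow subgroup $P\ne1$ of $U$ and a subgroup $M$ such that $U\le M<S$ and $N_\Gamma(P)$ normalizes $M$;

{\rm (b)} $U$ is maximal in $S$ and $c(U)\in\{1,4\}$.
\end{Theo}

Besides the standard structure of simple groups, the proof of Theorem~\ref{simple} uses the known Sylow $2$-normalizers and maximal subgroups of odd index (Lemmas~\ref{Kon} and~\ref{LS}). These lists do not concern Hall subgroups or pronormality. Like Gross's theorem, they already lie beneath the earlier proofs. What we remove is the theory that stood between them and Theorem~\ref{main}.

Several ideas are borrowed. Descent to a subgroup containing a Sylow normalizer comes from \cite{VRsimple} and from the work of Kondrat'ev, Maslova, and Revin on subgroups of odd index \cite{KMR,KMRE6}. Steps 1 and 2 of Section~2 adapt reductions from \cite{VR,RVFrattini,RVexist}. Our contribution is the inductive hypothesis of Theorem~\ref{odd} and the use of Theorem~\ref{simple} in place of the classification of Hall subgroups.

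\section{Notation, conventions, and preliminary results}

The notation $H\prn G$ means that $H$ is pronormal in $G$. A nonabelian simple group is identified with its group of inner automorphisms. We use $\e=\pm$, with $\PSL_n^-=\mathrm{PSU}_n$ and $E_6^-={}^2E_6$. The groups $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ are viewed as $\Alt_6$, $\mathrm{PSU}_3(3)$, $\PSL_2(8)$, and the Tits group is counted as sporadic. For the basic structure and the automorphisms of simple groups see \cite{GLS,Atlas}.

A group is \emph{$\pi$-separable} if it has a normal series in which every factor is a $\pi$-group or a $\pi'$-group. This property passes to subgroups.

\begin{Lemma}\label{basic}
$(1)$ If $H\in\Hall_\pi(G)$ and $A\trianglelefteq G$, then $H\cap A\in\Hall_\pi(A)$ and $HA/A\in\Hall_\pi(G/A)$.

$(2)$ All $\pi$-separable groups lie in $C_\pi$.
\end{Lemma}

\begin{proof}
These are classical facts; see \cite[Lemma 1 and Corollary D5.2]{Hall}.
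\end{proof}

The next lemma is a variant of \cite[Lemma 5]{VRsimple}.

\begin{Lemma}\label{up}
Let $P$ be a Sylow subgroup of $A\trianglelefteq G$. If $P\le V\le L\le G$, $N_G(P)\le L$, and $V\prn L$, then $V\prn G$.
\end{Lemma}

\begin{proof}
Let $g\in G$ and $J=\langle V,V^g\rangle$. Sylow's theorem in $J\cap A$ gives $x\in J$ with $P^{gx}=P$. Then $gx\in L$, so $V$ and $V^{gx}$ are conjugate in $\langle V,V^{gx}\rangle\le J$.
\end{proof}

\begin{Lemma}[mod CFSG]\label{Gross}
If $2\notin\pi$, then $E_\pi=C_\pi$.
\end{Lemma}

\begin{proof}
See \cite[Theorem A]{Gross}.
\end{proof}

\begin{Lemma}[mod CFSG]\label{Kon}
Let $T$ be a Sylow $2$-subgroup of a nonabelian simple group $S$ that is not of Lie type in characteristic $2$. Then $N_S(T)=T$, or one of the following holds:

$(1)$ $S$ is $J_2$, $J_3$, $Suz$, or $HN$, and $|N_S(T):T|=3$;

$(2)$ $S$ is $J_1$ or ${}^2G_2(q)$, and $N_S(T)\simeq 2^3{:}7{:}3$;

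$(3)$ $S=\PSp_{2n}(q)$, $n\ge1$, $q\equiv\pm3\pmod 8$, and $|N_S(T):T|=3^t$, where $t$ is the number of ones in the binary expansion of $n$;

$(4)$ $S$ is $\PSL_n^\e(q)$, with $n$ not a power of $2$, or $E_6^\e(q)$, and $N_S(T)=T\times C$. For $E_6^\e(q)$, the order of $C$ is the odd part of $(q-\e)/(3,q-\e)$.
\end{Lemma}

\begin{proof}
See \cite[Corollary of Theorems 1--3]{Kon}.
\end{proof}

\begin{Lemma}[mod CFSG]\label{LS}
Let $S$ be a simple group of Lie type over $\mathbb F_q$ of odd characteristic $p$, and let $M$ be a maximal subgroup of odd index. Then either $M$ is a subfield subgroup, that is, the normalizer of a group of the same type over $\mathbb F_{q_0}$ with $q=q_0^r$ for an odd prime $r$, or one of the following holds.

$(1)$ $S=\PSL_n^\e(q)$ with $n=3$ or $n\ge5$. Here $M$ is the stabilizer of a subspace of even dimension or even codimension, or of a direct decomposition into $m$-spaces with $m=1$ or $m$ even. For $\e=-$ the subspace is nondegenerate and the decomposition is orthogonal. There is also the pair $(S,M)=(\mathrm{PSU}_3(5),M_{10})$.

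$(2)$ $S=E_6^\e(q)$. Here $M$ is the centralizer of an involution, a parabolic subgroup whose Levi factor is such a centralizer, or the normalizer of a subgroup $2^2.\PO_8^+(q)$ or of a maximal torus of even order.

$(3)$ $S=\PSL_2(q)$, and $M$ is dihedral, $\Alt_4$, $\Sym_4$, $\Alt_5$, or $\mathrm{PGL}_2(\sqrt q)$.

$(4)$ $S$ is any other classical group. Here $M$ is the stabilizer of a nondegenerate subspace or of an orthogonal decomposition into isometric summands (for $\PSL_4(q)$, a direct decomposition into summands of equal dimension), or $(S,M)$ is one of
\begin{gather*}
(\PSp_4(p),\,2^4.\Alt_5),\quad(\PSL_4^\e(p),\,2^4.\Alt_6),\quad(\PSL_4^\e(q),\,\PSp_4(q).2),\\
(\Omega_7(p),\,\Omega_7(2)),\quad(\PO_8^+(p),\,\Omega_8^+(2)).
\end{gather*}
One-dimensional summands occur in orthogonal groups only for $q=p\equiv\pm3\pmod8$. In $\PO_8^+(q)$ the only stabilizers that occur are those of decompositions into $2$-spaces or $4$-spaces.

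$(5)$ $S={}^2G_2(q)$, and $M$ is $2\times\PSL_2(q)$ or $(2^2\times D_{(q+1)/2}){:}3$.

$(6)$ $S$ has type $G_2$, ${}^3D_4$, $F_4$, $E_7$, or $E_8$. Here $M$ is the normalizer of a reductive subgroup of maximal rank, or $G_2(q)$ in ${}^3D_4(q)$, or $G_2(2)$ or $2^3.\SL_3(2)$ in $G_2(p)$.

If $S$ is one of the groups in $(3)$--$(6)$, then $c(M)\le2$, also for subfield subgroups. The only exception is $M=\Omega_8^+(2)$ in $\PO_8^+(p)$, where $c(M)=4$.
\end{Lemma}

\begin{proof}
The list is due to Liebeck and Saxl \cite{LS} and to Kantor \cite{Kantor}. We use the form given in \cite{Maslova} for classical groups and in \cite[Section 2]{KMRE6} for $E_6^\e(q)$. For the numbers of classes see \cite[Tables 3.5.A--F]{KL} and \cite[Chapter 8]{BHR} in the classical case (Table 8.50 for $\PO_8^+(q)$), and \cite{LSS,Kl} in the exceptional case.
\end{proof}

\begin{Lemma}\label{Tits}
Let $P$ be a Sylow $p$-subgroup of a simple group $S$ of Lie type in characteristic $p$.

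$(1)$ Every maximal subgroup of $S$ containing $P$ is parabolic and contains $N_S(P)$.

$(2)$ If $S=\PO_8^+(q)$ and $U$ is a proper Hall subgroup containing $P$, then $P\trianglelefteq U$.
\end{Lemma}

\begin{proof}
Part (1) is Tits' lemma \cite[(1.6)]{Seitz}. The maximal parabolic subgroups of $\PO_8^+(q)$ have indices
$$(q+1)(q^2+1)(q^3+1)\quad\text{and}\quad(q^2+q+1)(q^2+1)^2(q^3+1),$$
so in (2) the index $|S:U|$ is divisible by $q+1$. Suppose that $u\in U\setminus N_S(P)$. By the Bruhat decomposition $u=bwv$, where $b\in N_S(P)$, $v\in P$, and $w$ represents a nontrivial element of the Weyl group. Then $U$ contains $P$ and $P^w=P^{uv^{-1}}$, and hence two opposite root subgroups. These generate $\SL_2(q)$, so $q+1$ also divides $|U|$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{odd}}

We first prove Theorem~\ref{odd} by induction on $|A|$, for all $G$ at once. We use Theorem~\ref{simple}, whose proof in Section~3 is independent of this section. We may assume that $1<U<A$, since otherwise $U\trianglelefteq G$.

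\medskip
\textsc{Step 1.} \emph{Suppose that $1<B<A$ for some $B\trianglelefteq G$.}

The group $N_G(U)$ normalizes $U\cap B$ and $UB/B$. By induction there are $V\in\Hall_\pi(B)$ and $W/B\in\Hall_\pi(A/B)$ with $V\prn G$ and $W/B\prn G/B$. Put $N=N_W(V)$. Every $G$-conjugate of $V$ is conjugate to $V$ in $B$, so $W=BN$. The series $1\le V\le N_B(V)\le N$ shows that $N$ is $\pi$-separable. Take $H\in\Hall_\pi(N)$. Then $H\cap B=V$ and $HB=W$, so $H\in\Hall_\pi(A)$.

Let $g\in G$ and $J=\langle H,H^g\rangle$. Since $W/B\prn G/B$, there is $x\in J$ with $W^{gx}=W$. Since $V\prn G$ and $V,V^{gx}\le J\cap B$, there is $y\in J\cap B$ with $V^{gxy}=V$. Now $H$ and $H^{gxy}$ are $\pi$-Hall subgroups of the $\pi$-separable group $N\cap J$, so they are conjugate in it. Thus $H\prn G$.

\medskip
We may now assume that $A$ is a minimal normal subgroup of $G$. As $1<U<A$, it is a direct product $S_1\times\dots\times S_n$ of nonabelian simple groups, permuted transitively by $G$. Write $S=S_1$.

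\medskip
\textsc{Step 2.} \emph{Suppose that $n>1$.}

Put $K=N_G(S)$. After replacing $U$ by a $G$-conjugate, we may assume that $N_G(U)$ contains a Sylow $2$-subgroup of $K$. This subgroup normalizes $U\cap S\in\Hall_\pi(S)$. By induction there is $V\in\Hall_\pi(S)$ with $V\prn K$. Choose $g_i\in G$ with $S^{g_i}=S_i$, and put
$$H=V^{g_1}\times\dots\times V^{g_n}\in\Hall_\pi(A).$$
For $g\in G$ we have $H^g=V^{k_1g_1}\times\dots\times V^{k_ng_n}$ with $k_i\in K$. Since $V\prn K$, some element
$$x_i\in\langle V,V^{k_i}\rangle^{g_i}\le S_i\cap\langle H,H^g\rangle$$
conjugates $V^{g_i}$ to $V^{k_ig_i}$. Then $H^{x_1\cdots x_n}=H^g$. Thus $H\prn G$.

\medskip
\textsc{Step 3.} \emph{Suppose that $A=S$.}

Since $2\in\pi$, the order of $U$ is even and Theorem~\ref{simple} applies.

In case (a), put $K=O^2(G)$ and $X=N_G(U)\cap N_G(P)$. The group $K$ contains $S$ and induces on it a subgroup of $\Gamma$, so $N_K(P)$ normalizes $M$. The Frattini argument gives $N_G(U)=UX$. The indices of $K$ and $N_G(U)$ are coprime, so $G=KN_G(U)=KX$, and hence $N_G(P)=N_K(P)X$. Therefore
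$$R=\bigcap_{y\in N_G(P)}M^y=\bigcap_{x\in X}M^x$$
satisfies $U\le R<S$. The group $L=N_G(R)$ contains $U$ and $N_G(P)$, and so it contains $N_G(U)$. Also $L\cap S<S$, because $S$ is simple. By induction, applied to $L\cap S\trianglelefteq L$, there is $V\in\Hall_\pi(L\cap S)$ with $V\prn L$. As $|V|=|U|$, we have $V\in\Hall_\pi(S)$. Conjugating in $L\cap S$, we may assume that $P\le V$. Then $V\prn G$ by Lemma~\ref{up}.

In case (b), $G$ permutes the one or four $S$-classes of $\Aut(S)$-conjugates of $U$. The orbit of the class of $U$ has odd length $|G:SN_G(U)|$. This length is $1$ or $3$, and in either event $G$ fixes a class. Let $V$ belong to that class, and let $g\in G$. Then $V^g$ is conjugate to $V$ in $S$, and by maximality either $V^g=V$ or $\langle V,V^g\rangle=S$. Thus $V\prn G$. This proves Theorem~\ref{odd}.\hfill$\Box$

\medskip
Now let $G$ and $H$ be as in Theorem~\ref{main}. If $2\notin\pi$, then Lemma~\ref{Gross}, applied to each group $\langle H,H^g\rangle$, gives (1). If $2\in\pi$, then Theorem~\ref{odd} with $A=G$ and $U=H$ gives a pronormal $\pi$-Hall subgroup. It is conjugate to $H$, so (1) holds again.

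Finally, let $H\le M\le G$. Then $H\in\Hall_\pi(M)\subseteq\Hall_\pi(G)$. So every $\pi$-Hall subgroup of $M$ has the form $H^g$, and by (1) it is conjugate to $H$ in $\langle H,H^g\rangle\le M$. This proves (2).\hfill$\Box$

\section{Proof of Theorem \ref{simple}}

Let $T\le U$ be a Sylow $2$-subgroup of $S$. Each of the following conditions on a Sylow subgroup $P\ne1$ of $U$ implies (a):

\smallskip
(A) $P\trianglelefteq U$;

(B) $U$ and $N_S(P)$ lie in a subgroup $M<S$ with $c(M)\le2$.

\smallskip\noindent
Under (A), take $M=N_S(P)$. Under (B), the group $\Gamma$ fixes the $S$-class of $M$, since it is generated by elements of odd order. So for $x\in N_\Gamma(P)$ there is $s\in S$ with $M^{xs}=M$. By Sylow's theorem in $M$, we may choose $s$ so that also $P^{xs}=P$. Then $s\in N_S(P)\le M$, whence $M^x=M$.

\medskip
\textsc{Case 1.} \emph{$S$ is of Lie type and its characteristic $p$ divides $|U|$.}

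Let $P$ be a Sylow $p$-subgroup of $U$. If $S=\PO_8^+(q)$, then (A) holds by Lemma~\ref{Tits}(2). Otherwise Lemma~\ref{Tits}(1) places $U$ and $N_S(P)$ in a maximal parabolic subgroup. The group $\Aut(S)$ permutes the classes of parabolic subgroups through a group of diagram symmetries of order at most $2$, so (B) holds.

This covers all groups of Lie type in characteristic $2$, so Lemma~\ref{Kon} is available from now on.

\medskip
\textsc{Case 2.} \emph{$S$ is alternating or sporadic.}

Here $\Out(S)$ is a $2$-group, so $\Gamma=S$. Thus (a) holds as soon as $U$ and $N_S(T)$ lie in a common proper subgroup. This is clear if $N_S(T)=T$. In the other groups the maximal subgroups of odd index are as follows \cite{Atlas}:
$$
\begin{array}{l|l}
J_2,\ J_3&2^{1+4}{:}\Alt_5,\quad 2^{2+4}{:}(3\times\Sym_3)\\
Suz&2^{1+6}.\mathrm{PSU}_4(2),\quad 2^{4+6}{:}3.\Alt_6,\quad 2^{2+8}{:}(\Alt_5\times\Sym_3)\\
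HN&2^{1+8}.(\Alt_5\wr2),\quad 2^{3+2+6}.(3\times\SL_3(2))\\
J_1&2^3{:}7{:}3,\quad 2\times\Alt_5
\end{array}
$$
In each subgroup in the first three rows, a Sylow $2$-subgroup is normalized by an element of order $3$. By Lemma~\ref{Kon}(1), such a subgroup contains $N_S(T)$ whenever it contains $T$. In $J_1$, either $T\trianglelefteq U$ and (A) holds, or $U=2\times\Alt_5$ and (b) holds with $c(U)=1$.

\medskip
In the remaining cases $S$ is of Lie type over $\mathbb F_q$, the characteristic $p$ is odd, and $U$ is a $p'$-group.

\medskip
\textsc{Case 3.} \emph{$S$ is $\PSL_n^\e(q)$, with $n=3$ or $n\ge5$, or $E_6^\e(q)$.}

Put $Z=C_{\Aut(S)}(T)$. We show that
$$O_2(U)\ne1\quad\text{and}\quad N_\Gamma(T)\le TZ.$$
Since $O_2(U)\trianglelefteq T$, it follows that $N_\Gamma(T)$ normalizes $O_2(U)$. Then (a) holds with $P=T$ and the overgroup $N_S(O_2(U))$.

We prove by induction on $q$ that $O_2(X)\ne1$ for every $p'$-subgroup $X$ of odd index in $S$. Let $M$ be a maximal subgroup containing $X$, and apply Lemma~\ref{LS}. If $M$ is the normalizer of a group $S_0$ of the same type over a subfield, then $1\ne O_2(X\cap S_0)\le O_2(X)$ by induction. If $M=M_{10}$ and $p=5$, then $X$ is a $2$-group, because the Sylow $2$-subgroups of $M_{10}$ are maximal.

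In all other cases $O_2(M/O_p(M))\ne1$. For $E_6^\e(q)$ this is visible in Lemma~\ref{LS}(2). For $\PSL_n^\e(q)$, take the direct decomposition preserved by $M$, or by a Levi factor if $M$ is parabolic. The maps of determinant $1$ acting as $\pm1$ on each summand give a normal $2$-subgroup of that group. By Lemma~\ref{LS}(1) they are not all scalar. Now $X$ embeds in $M/O_p(M)$ with odd index, so its image contains $O_2(M/O_p(M))$. Hence $O_2(X)\ne1$.

For the second assertion, note that $SZ\trianglelefteq\Aut(S)$ by the Frattini argument. We check that $SZ/S$ contains the odd parts of the groups of field and diagonal automorphisms.

$\bullet$ The centralizer in $S$ of a field automorphism of odd order has odd index, by the order formulas. So an $S$-conjugate of this automorphism lies in $Z$.

$\bullet$ Let $S=\PSL_n^\e(q)$, and let $2^k$ occur in the binary expansion of $n$. The stabilizer of a decomposition $V_1\oplus V_2$ of the natural module with $\dim V_1=2^k$ (orthogonal if $\e=-$, and possibly with $V_2=0$) has odd index. So we may assume that $T$ preserves both summands. For $\lambda^{q-\e}=1$, the map acting as $\lambda$ on $V_1$ and as $1$ on $V_2$ induces an element of $Z$. The determinants $\lambda^{2^k}$ of these maps include all determinants of odd order in $\mathrm{GL}_n^\e(q)$.

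$\bullet$ Let $S=E_6^\e(q)$. We may assume that $3$ divides $q-\e$, so that $S$ has index $3$ in the group of inner-diagonal automorphisms. In that group $T$ lies in a (possibly twisted) Levi subgroup of type $D_5$, since such a subgroup has odd index. Its central torus has order $q-\e$ and lies in $Z$. By Lemma~\ref{Kon}(4), this torus is not contained in $S$.

The graph automorphisms contribute a factor of at most $2$ to $|\Out(S)|$. Hence $\Aut(S)/SZ$ is a $2$-group and $\Gamma\le SZ$. By Lemma~\ref{Kon}, $N_\Gamma(T)\le N_S(T)Z=TZ$.

\medskip
\textsc{Case 4.} \emph{$S$ is one of the groups in parts $(3)$--$(6)$ of Lemma~\ref{LS}.}

Let $M$ be a maximal subgroup containing $U$. Suppose first that $S=\PO_8^+(p)$ and $M=\Omega_8^+(2)$. If $U=M$, then (b) holds. If $U<M$, then Lemma~\ref{Tits}(2), applied to $M$, gives $T\trianglelefteq U$, so (A) holds.

Otherwise $c(M)\le2$, and (B) holds provided that $N_S(T)\le M$. By Lemma~\ref{Kon}, only $\PSp_{2n}(q)$ with $n\ge1$ and $q\equiv\pm3\pmod8$, and ${}^2G_2(q)$, need further attention.

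Let $S$ be such a symplectic group, and let $M$ be a subfield subgroup or the stabilizer of a nondegenerate subspace or an orthogonal decomposition. Then $N_S(T)\le M$, as observed in \cite[Section 3.3]{BG}. Indeed, the preimage of $M$ in $\Sp_{2n}(q)$ contains $\SL_2(3)\wr Y$, where $Y$ is $\Sym_n$ or the stabilizer of the corresponding subset or partition. Since $|\Sp_{2m}(q)|_2=8^m(m!)_2$ and $M$ has odd index, $Y$ contains a Sylow $2$-subgroup $D$ of $\Sym_n$. Consider the elements of the base group that have entries in a fixed subgroup of order $3$ and are constant on each of the $t$ orbits of $D$. They form a group of order $3^t$ normalizing the Sylow $2$-subgroup $Q_8\wr D$. So $N_M(T)=N_S(T)$ by Lemma~\ref{Kon}(3).

The same equality holds if $M$ is $\Alt_4$, $\Alt_5$, or $2^4.\Alt_5$, since then $|N_M(T):T|=3=|N_S(T):T|$. It also holds for the subfield subgroups of ${}^2G_2(q)$, which contain $2^3{:}7{:}3$.

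There remain the dihedral subgroups of $\PSL_2(q)$ and the two subgroups in Lemma~\ref{LS}(5). In the latter $|U|$ is prime to $p=3$. So $U$ lies in the direct product of a $2$-group and a dihedral group; for $2\times\PSL_2(q)$ this follows from Dickson's list of subgroups of $\PSL_2(q)$. In each of these cases $U$ has a normal cyclic subgroup of odd order whose quotient is a $2$-group. Hence $U$ has a nontrivial normal Sylow subgroup, and (A) holds. This proves Theorem~\ref{simple}.\hfill$\Box$

\medskip
The induction in Section~2 may replace $U$ by a Hall subgroup from another class. It therefore does not reprove the theorem of \cite{VRsimple} that \emph{all} Hall subgroups of a simple group are pronormal. Theorem~\ref{main} needs only one pronormal class.

\end{document}
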